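# A one-scale proof of the box-crossing property without FKG

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beffara and Gayet proved that the Ising model on the face-centred square lattice has the box-crossing property, and only finite clusters, whenever $|\beta|$ is small. This includes the antiferromagnetic case, where the FKG inequality fails. Their proof is a renormalization argument. We give a short proof that works at one scale at a time and yields the explicit range $|\beta|\le 1/240$. The main observation is that conditioning on the spins of a set changes the probability of reaching that set by at most a constant factor, however large and rough the set is.

## 1. Introduction

Let $\Lambda$ be the face-centred square lattice: the graph $\mathbb Z^2$ with one more vertex at the centre of each face, joined to the four corners of that face. It is a triangulation of maximal degree 8. We write $d$ for its graph distance. Given $\sigma\in\{\pm1\}^\Lambda$, a vertex $v$ is *open* if $\sigma_v=1$ and *closed* otherwise.

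A probability measure on $\{\pm1\}^\Lambda$ has the *box-crossing property* if the following holds for every rectangle $R\subset\mathbb R^2$, of any orientation, and either pair of opposite sides: the probability that an open path crosses $nR$ between these sides stays bounded away from 0 and 1 as $n\to\infty$.

**Theorem 1.** *For $|\beta|\le 1/240$, the unique Gibbs measure of the Ising model on $\Lambda$ at inverse temperature $\beta$ has the box-crossing property. Almost surely, all clusters of constant spin are finite.*

With an unspecified $\beta_0>0$ in place of $1/240$, this is the main theorem of Beffara and Gayet [BG, Theorem 1].

### Previous work

The box-crossing property for independent percolation is due to Russo [R] and to Seymour and Welsh [SW]. For positively associated models, which include the case $\beta\ge0$, there are general theorems of Tassion [T] and of Köhler-Schindler and Tassion [KT].

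Much less is known without positive association. Crawford, Glazman, Harel and Peled [CGHP] find macroscopic interfaces in the antiferromagnetic Ising model on the triangular lattice. Muirhead, Rivera and Vanneuville [MRV] locate the phase transition for planar Gaussian fields. Klausen and Kravitz [KK] rule out coexistence of infinite clusters in a half-plane. None of these works gives the box-crossing property.

To my knowledge, the only previous proof for $\beta<0$ is in the corrected version of [BG]. It replaces FKG by conditioning on extremal crossings. The resulting errors are bounded, through surgery on irregular quadrilaterals ("quads"), by a worst-case conditional arm probability. That probability is controlled by an induction over scales, which is started by continuity from independent percolation.

### What is new

We keep the idea of conditioning on extremal crossings, but we show directly that this costs only a constant factor (Lemma 6). The surgery, the conditional arm estimates, the induction and the appeal to independent percolation are then all unnecessary. The argument proves the following.

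**Theorem 2.** *Let $P$ be a probability measure on $\{\pm1\}^\Lambda$, invariant under the symmetries of $\Lambda$ and under $\sigma\mapsto-\sigma$. Suppose that for all finite $A,B\subset\Lambda$ and all $v\notin A\cup B$,*
$$\big|P(\sigma_v=1\mid\sigma_{A\cup B})-P(\sigma_v=1\mid\sigma_A)\big|\le 30^{-d(v,B)}.\tag{M}$$
*Then $P$ has the box-crossing property, and almost surely all clusters of constant spin are finite. Moreover, for some $c,C>0$, the cluster of the origin reaches distance $n$ with probability at most $Cn^{-c}$.*

Condition (M) is a standard high-temperature estimate, which we check in Section 6. This gives Theorem 1. It also gives the box-crossing and non-percolation results for the general families of [BG, Section 7], without the decorrelation hypothesis made there.

**Corollary 3.** *Let $(P_t)_{t\in[0,1]}$ be measures with the invariances of Theorem 2. Suppose that their single-site conditional probabilities have a common finite range, are continuous in $t$, and equal $1/2$ at $t=0$. Then the conclusions of Theorem 2 hold for all small $t$.*

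The proof in [BG] also yields bounds for general quads under worst-case boundary conditions (there called $\lambda$-goodness and strong box-crossing). These are not part of Theorem 1, and we neither use nor reprove them.

Several ingredients are borrowed. Lowest crossings and their reflections come from [R, SW], and we use them much as in [BR]. Steps 1 and 2 of Proposition 7 adapt Smirnov's argument as presented in [W]. Weighting vertices by the probability that an exploration reveals them is familiar from [OSSS], and turning near-connections into connections at bounded cost is familiar from slab percolation [DST].

## 2. Preliminaries

Until Section 6, $P$ is as in Theorem 2. Taking $A=\varnothing$ in (M) and using spin-flip symmetry gives
$$P(\sigma_v=\pm1\mid\sigma_B)\ge 2/5\qquad(v\notin B).\tag{1}$$
So every configuration on a finite set has positive probability. For finite $W$ we write
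$$P^W=P(\,\cdot\mid\sigma_W=\xi_W).$$
Here $\xi$ is an arbitrary fixed configuration, and all bounds are uniform in $\xi$.

### Boxes and lowest crossings

A *box* is the set of vertices in a closed axis-parallel rectangle with integer corners. Horizontal and vertical lines through integer points are symmetry axes of $\Lambda$, and a path can cross them only at a vertex. Folding the plane along such a line therefore maps paths to paths. By repeated folding, any two vertices of a box are joined by a shortest path of $\Lambda$ that stays in the box.

Cut the boundary of a box $D$ at four vertices into arcs $I,J,I',J'$, in cyclic order, each containing its endpoints. Write $I\leftrightarrow I'$ if an open path in $D$ joins $I$ to $I'$. We use two classical facts about triangulations [K, Chapter 2]:

* every path in $D$ from $I$ to $I'$ shares a vertex with every path in $D$ from $J$ to $J'$;
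* (*duality*) either $I\leftrightarrow I'$, or a closed path in $D$ joins $J$ to $J'$, but not both.

Let $C$ be the set of vertices joined to $J$ by a closed path in $D$. Let $F(D,J)$ consist of $J$, $C$ and the neighbours of $C$ in $D$. The next lemma is the usual lowest-crossing argument.

**Lemma 4.** *Let $F=F(D,J)$.*

1. *The event $\{F=f\}$ depends only on $\sigma_f$.*
2. *If $I\leftrightarrow I'$, then $F$ contains an open path $\gamma$ from $I$ to $I'$.*
3. *In that case, a path in $D$ that starts on $J'$ and meets $F$ first does so at a vertex of $\gamma$.*

*Proof.* Changing spins outside $F$ does not change $C$, which gives part 1.

If $I\leftrightarrow I'$, then $C$ misses $J'$. This remains true after we close every vertex outside $F$, so duality gives part 2.

For part 3, let $z$ be the first vertex of the path in $F$. It lies in $J$ or has a neighbour in $C$. So the path stopped at $z$ can be continued to $J$ using only vertices of $C$. The resulting path meets $\gamma$. Its vertices before $z$ are outside $F$ and those after $z$ are closed, so $z\in\gamma$. ∎

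To *expose* $F$ means to condition on $F$ and on its spins. By Lemma 4, this determines whether $I\leftrightarrow I'$, and the conditional law is of the form $P^F$, with $F$ now a fixed set.

### Explorations

An *exploration* of a finite set $U$ is a deterministic rule that reveals distinct spins of $U$ one at a time. The values seen so far determine the next vertex, or the decision to stop.

**Lemma 5.** *Let $W,T$ be finite sets disjoint from $U$. If an event $E$ is determined by what an exploration of $U$ reveals, then*
$$|P^{W\cup T}(E)-P^W(E)|\le\sum_{v\in U}P^W(v\text{ is revealed})\,30^{-d(v,T)}.$$

*Proof.* Run the exploration under both measures, coupling each new spin optimally for as long as the two runs agree. Suppose they have agreed so far and the next vertex is $v$. By (M), with $B=T$ and with $A$ the union of $W$ and the revealed vertices, they disagree at $v$ with probability at most $30^{-d(v,T)}$. Sum over the location of the first disagreement. ∎

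In particular, every event $E$ depending only on $\sigma_U$ satisfies
$$|P^{W\cup T}(E)-P^W(E)|\le|U|\,30^{-d(U,T)}.\tag{2}$$

## 3. Conditioning on the target

The bound (2) is useless when $U$ touches $T$. But an exploration that heads greedily for $T$, and stops on arrival, reveals few vertices near $T$.

Let $U,T,W$ be finite sets with $U\cap(T\cup W)=\varnothing$, and let $S$ be any set of vertices. For $F\subset T$, write $S\to F$ if there is a path $v_0,\dots,v_m$ from $S$ to $F$, with $m\ge0$, such that $v_0,\dots,v_{m-1}$ are open and lie in $U$. This event depends only on $\sigma_U$. Call $d(v,T)$ the *level* of $v$.

**Lemma 6.** *Let $r\in\{1,2,\dots,\infty\}$. Assume that*

> (D) *every vertex of $U$ of level $k$, with $2\le k\le r$, has a neighbour in $U$ of level $k-1$.*

*Then:*

**(a)** $P^{W\cup T}(S\to T)\ge\frac34P^W(S\to T)-|U|\,30^{-r}$.

**(b)** *If $r=\infty$ and $T=F\cup\theta F$, where $\theta$ is a reflection of $\Lambda$ preserving $U$ and $S$, then $P^F(S\to F)\ge\frac14P(S\to T)$.*

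Since boxes contain shortest paths, (D) holds with $r=\infty$ whenever $T$ is a subset of a box $D$ and $U=D\setminus T$. In that case (a) has no error term.

*Proof.* Both claims are trivial if $S$ meets $T$, so assume it does not. Call an unrevealed vertex of $U$ *active* if it lies in $S$ or has a revealed open neighbour. At each step, reveal an active vertex of lowest level, breaking ties by a fixed order. Stop with *success* on finding an open vertex of level 1. Stop with failure if no vertex is active. Success is exactly the event $S\to T$.

Put
$$q=P^W(S\to T),\qquad p(v)=P^W(v\text{ is revealed}),\qquad N_k=\sum_{v\in U\text{ of level }k}p(v).$$
By (1), $v$ is revealed and open with probability at least $\frac25p(v)$. For vertices of level 1 these events are disjoint and imply success. Hence $N_1\le\frac52q$.

Now suppose that a vertex $v$ of level $k$, with $2\le k\le r$, is revealed and open. We claim that some neighbour of $v$ of level $k-1$ is revealed too. Take the neighbour given by (D). If it has not been revealed already, it is now active. No active vertex had level below $k$ when $v$ was chosen, so the next vertex revealed is then a neighbour of $v$ of level $k-1$. This proves the claim, and so
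$$\tfrac25\,p(v)\le\sum_{w\in U,\ w\sim v,\ d(w,T)=k-1}p(w).$$

Degrees are at most 8, so summing over $v$ gives $N_k\le20N_{k-1}$. Thus $N_k\le\frac18\,20^kq$ for all $k\le r$. By Lemma 5, every event $E$ determined by the exploration satisfies
$$|P^{W\cup T}(E)-P^W(E)|\le\frac q8\sum_{k\ge1}\Big(\frac{20}{30}\Big)^k+|U|\,30^{-r}=\frac q4+|U|\,30^{-r}.\tag{3}$$
Taking $E$ to be success proves (a).

For (b), take $W=\varnothing$. Let $E$ and $E'$ be the events of success at a neighbour of $F$ and at a neighbour of $\theta F$, respectively. Then $P(E)+P(E')\ge q$. The image $\widetilde P^T$ of $P^T$ under $\theta$ is again $P$ conditioned on a configuration on $T$. So (3) applies to both measures, and gives
$$P^T(S\to F)\ge P(E)-\frac q4,\qquad P^T(S\to F)=\widetilde P^T(S\to\theta F)\ge P(E')-\frac q4.$$
Adding these yields $P^T(S\to F)\ge q/4$. Finally, average over the spins of $T\setminus F$. ∎

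## 4. Crossing long boxes

Fix an integer $n\ge1$. Let $h(a)$ be the probability of an open left-right crossing of $[0,a]\times[0,n]$.

**Proposition 7.** *For every integer $s\ge1$, we have $h(4s)\ge h(3s)^2/400$.*

*Proof.* Let $R=[0,4s]\times[0,n]$. Name its two vertical sides and the halves of its horizontal sides as follows.

```
          K         K'
     +---------+---------+
   L |                   | L'
     +---------+---------+
     0    B    2s   B'   4s
```

Put $u=P(L\leftrightarrow B'\text{ in }R)$. By symmetry, also $u=P(L'\leftrightarrow B\text{ in }R)$.

**Step 1: $h(4s)\ge\frac34u^2$.** Expose $F=F(R,B)$. With probability $u$ it contains an open path $\gamma$ from $L$ to $B'$. Suppose it does, and apply Lemma 6(a) with $T=F$, $U=R\setminus F$ and $W=\varnothing$. Since $B\subset F$,
$$P^F(L'\to F)\ge\tfrac34P(L'\to F)\ge\tfrac34u.$$
By Lemma 4, a path realizing $L'\to F$ ends on $\gamma$. Together with $\gamma$ it joins $L'$ to $L$.

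**Step 2: $P(B'\leftrightarrow K\text{ in }R)\ge\frac12-u$.** By duality, either an open path joins $B'$ to $K\cup L$, or a closed path joins $B$ to $K'\cup L'$, but not both. Reflection in the line $x=2s$, followed by a spin flip, exchanges these two events. So each has probability $1/2$, and a union bound gives the claim.

**Step 3: $u+h(4s)\ge\frac14h(3s)(\frac12-u)$.** Let $D=[0,6s]\times[0,n]$, let $D^-$ be its left half, and let $\theta$ be the reflection in $x=3s$. Note that $\theta$ preserves $B'$.

Expose $F=F(D^-,\text{top side of }D^-)$. With probability $h(3s)$ it contains an open left-right crossing $\gamma$ of $D^-$. Suppose it does, and apply Lemma 6(b) with $T=F\cup\theta F$, $U=D\setminus T$ and $S=B'$. Since $K\subset T$, Step 2 gives
$$P^F(B'\to F)\ge\tfrac14P(B'\to T)\ge\tfrac14\big(\tfrac12-u\big).$$

Take a path realizing $B'\to F$ and fold it into $D^-$. The folded path starts on the bottom side of $D^-$. It meets $F$ only at its last vertex, which folding did not move. By Lemma 4 this vertex lies on $\gamma$.

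The original path and $\gamma$ therefore give an open path from $L$ to $B'$ in $D$. Such a path either stays in $R$ or contains a left-right crossing of $R$. So this event has probability at most $u+h(4s)$, which proves Step 3.

Step 3 and the bound $h(3s)\le1$ give $h(3s)\le10u+8h(4s)$. Step 1 gives $u\le\frac65\sqrt{h(4s)}$. Hence $h(3s)\le20\sqrt{h(4s)}$. ∎

The function $h$ is non-increasing, and $h(n)=1/2$ by duality and symmetry. Also $4\lfloor a/3\rfloor\ge7a/6$ for integers $a\ge16$. So $O(\log k)$ applications of Proposition 7 show the following.

> **(RSW)** For each $k$ there is $c_k>0$ such that every box with sides at least 16 and aspect ratio at most $k$ has an open crossing, in either prescribed direction, with probability at least $c_k$.

By duality and spin-flip symmetry, these probabilities are also at most $1-c_k$. This is already the box-crossing property for axis-parallel rectangles.

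## 5. Circuits and tilted rectangles

It remains to glue several crossings together. For this we use Lemma 6 at both ends of a path. Let $V^{+r}$ be the set of vertices within distance $r$ of $V$.

**Lemma 8.** *Let $V$ be a box and $r\ge1$ an integer. Let $F_1,F_2,W$ be finite sets such that $F_1$ contains the left side of $V$, $F_2$ contains its right side, $d(F_1,F_2)>2r$ and $d(V,W)\ge2r$. Put $F=F_1\cup F_2$. Call a path from $F_1$ to $F_2$ a* link *if its inner vertices are open and lie in $V^{+r}\setminus F$. Then*
$$P^{F\cup W}(\text{there is a link})\ge\tfrac9{16}\,P(V\text{ has an open left-right crossing})-3\,|V^{+r}|\,30^{-r}.$$

*Proof.* Let
$$U=\big(V\cup\{v:\ d(v,V)+d(v,F)\le r\}\big)\setminus F\ \subset\ V^{+r}.$$
We check (D) for $T=F_i$, $i=1,2$. Let $v\in U$ with $2\le k=d(v,F_i)\le r$. Since $d(F_1,F_2)>2r$, we have $d(v,F)=k$, and hence $d(v,V)+k\le r$. Let $w$ be a neighbour of $v$ with $d(w,F_i)=k-1$. Then $d(w,F)=k-1\ge1$ and $d(w,V)\le d(v,V)+1$, so $w\in U$.

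Let $E$ be the event that there is a link with inner vertices in $U$. Every open left-right crossing of $V$ contains such a link. If $S_i$ is the set of vertices of $U$ adjacent to $F_i$, then
$$E=\{S_2\to F_1\}=\{S_1\to F_2\}.$$
Use Lemma 6(a) with $T=F_1$ to pass from $P$ to $P^{F_1}$. Use it again with $T=F_2$ to pass to $P^F$. Finally use (2), with $d(U,W)\ge r$, to pass to $P^{F\cup W}$. ∎

A *zigzag* is a simple polygonal arc or loop whose segments are alternately vertical and horizontal, the horizontal ones running alternately to the right and to the left. An arc is required to begin and end with vertical segments. The horizontal segments attached to a given vertical segment thus lie on the same side of it. This matters because an exposed crossing can be reached from one side only.

Given a zigzag $\Gamma$ and $\delta>0$, say that a path *follows* $n\Gamma$ if it is a concatenation of pieces, one for each segment of $n\Gamma$ in order, each within $\ell^\infty$-distance $\delta n$ of its segment. The path need not be simple. If $\Gamma$ is a loop, the path must return to its starting point.

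**Proposition 9.** *For every zigzag $\Gamma$ and every $\delta>0$, the probability that an open path follows $n\Gamma$ stays bounded away from 0 as $n\to\infty$.*

*Proof.* Decrease $\delta$ so that non-consecutive segments of $\Gamma$ are at $\ell^\infty$-distance at least $3\delta$. Let $n$ be large, put $r=\lfloor\delta n/4\rfloor$, and round the coordinates of the corners of $n\Gamma$ down to integers. Thicken the vertical and horizontal segments to boxes:
$$\{a\}\times[b,b']\ \text{ becomes }\ Q=[a-r,a+r]\times[b-3r,b'+3r],$$
$$[a,a']\times\{b\}\ \text{ becomes }\ V=[a-r,a'+r]\times[b-r,b+r].$$
These boxes have bounded aspect ratios, and boxes of non-consecutive segments are at distance at least $3r$. All error terms below are $O(n^2 30^{-r})=o(1)$.

The *back* of a box $Q$ is its vertical side facing away from the attached horizontal segments. Expose all the sets $F_Q=F(Q,\text{back of }Q)$. By (RSW) and (2), with probability bounded below, each $F_Q$ contains an open top-bottom crossing $\gamma_Q$ of $Q$. Suppose this happens.

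Treat the boxes $V$ one after another. The left and right sides of $V$ lie in the backs of its two neighbouring boxes $Q$ and $Q'$. Apply Lemma 8 with $F_1=F_Q$ and $F_2=F_{Q'}$. For $W$ take the union of the other exposed sets and the $r$-neighbourhoods of the boxes $V$ already treated. By (RSW), each link exists with conditional probability bounded below. So all the links exist with probability bounded below.

We check that the link for $V=[a-r,a'+r]\times[b-r,b+r]$ ends on $\gamma_Q$, where $Q$ is the left neighbour. Traverse the link from $F_{Q'}$ to $F_Q$. It starts to the right of $Q$. Its height stays within $2r+1<3r$ of $b$, hence strictly between the bottom and the top of $Q$. It cannot visit the back of $Q$ before its last vertex. So after its last visit to the right side of $Q$ it stays in $Q$, and by Lemma 4 it ends on $\gamma_Q$. In the same way, its other end lies on $\gamma_{Q'}$.

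The links, joined by subpaths of the $\gamma_Q$, form an open path following $n\Gamma$. ∎

### Proof of Theorem 2

*Box crossing.* Fix a rectangle $R$ and two opposite sides. Choose a non-horizontal straight segment, with endpoints outside $R$, that passes through interior points of both sides. It can be approximated arbitrarily well by a zigzag with short segments: repeat the steps "up $\eta$, right $a$, up $\eta$, left $b$" for suitable small $\eta,a,b>0$. For small $\delta$, any path following the scaled zigzag crosses $nR$. Proposition 9 gives the lower bound.

By spin-flip symmetry, the same lower bound argument applies to a closed crossing between the other two sides. Such a crossing prevents the open one, which gives the upper bound.

These paths overshoot the sides they cross, and avoid the other two, by distances of order $n$. So the way the rectangle is discretized is irrelevant. By (1), the bounds extend to the finitely many remaining $n$ for which $nR$ contains a lattice crossing at all.

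*Finite clusters.* Let $A_n$ be the event that an open circuit in $\{n\le\|v\|_\infty\le3n\}$ surrounds the origin. The boundary of $[-2,2]^2$ is a zigzag, so Proposition 9 with $\delta=1/2$ gives $\liminf P(A_n)>0$. By (2), there is $c_0>0$ such that, for all large $n$, the event $A_n$ has probability at least $c_0$ given any configuration on $[-n/2,n/2]^2$.

Take $n=6^j$. For all large $j_0$ and all $k\ge1$,
$$P\big(\text{no }A_{6^j}\text{ with }j_0<j\le j_0+k\text{ occurs}\big)\le(1-c_0)^k.$$
A closed path cannot cross an open circuit. This gives the polynomial bound for the closed cluster of the origin. It also shows that almost surely infinitely many $A_{6^j}$ occur, so all closed clusters are finite. Spin-flip symmetry gives the same for open clusters. ∎

## 6. Checking (M)

The following is Dobrushin's classical estimate [Do]. We include the usual coupling proof for completeness.

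**Lemma 10.** *Let $\rho\ge1$ be an integer. Suppose that $P(\sigma_v=1\mid\sigma_w,\ w\ne v)=q_v(\sigma)\in(0,1)$ for every $v$, where*
$$|q_v(\sigma)-q_v(\sigma')|\le\sum_{0<d(v,w)\le\rho}c_{vw}\mathbf 1\{\sigma_w\ne\sigma'_w\},\qquad c_{vw}\ge0,\qquad\sum_wc_{vw}\le30^{-\rho}.$$
*Then (M) holds.*

*Proof.* Let $k=d(v,B)$ and $U=\{w\notin A:\ d(v,w)<k\}$. Both terms in (M) are averages of $P(\sigma_v=1\mid\sigma_{U^c}=\xi)$ over configurations $\xi$ with the given values on $A$. It therefore suffices to compare two such configurations $\xi$ and $\xi'$.

Each of the two conditional laws on $U$ is the unique stationary law of a finite Markov chain, which picks $w\in U$ uniformly and resamples its spin according to $q_w$. Run both chains with the same choice of $w$, coupling the new spins optimally. Let $(\sigma,\sigma')$ have a stationary law of the joint chain, and let $e(w)$ be the probability that $\sigma_w\ne\sigma'_w$.

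Then $e=0$ on $A$. For $w\in U$, stationarity gives
$$e(w)=\mathbb E\,|q_w(\sigma)-q_w(\sigma')|\le30^{-\rho}\max_{d(w,w')\le\rho}e(w').$$
So this bound on $e(w)$ holds whenever $d(v,w)<k$. Iterating it $\lceil k/\rho\rceil$ times from $v$ gives $e(v)\le30^{-k}$. ∎

**Proof of Theorem 1.** For the Ising model,
$$q_v(\sigma)=\tfrac12+\tfrac12\tanh\Big(\beta\sum_{w\sim v}\sigma_w\Big).$$
Flipping one neighbour changes this by at most $|\beta|$. So we may take $\rho=1$ and $c_{vw}=|\beta|$, and then $\sum_wc_{vw}\le8|\beta|\le1/30$. Since this bound is less than 1, the Gibbs measure is unique [Do]. It therefore inherits the lattice and spin-flip symmetries. Apply Lemma 10 and Theorem 2. ∎

**Proof of Corollary 3.** Let $\rho$ be the common range. Up to translation there are two functions $q_v$, each depending on finitely many spins. So $\sup_{v,\sigma}|q_v(\sigma)-\frac12|\to0$ as $t\to0$. Take $c_{vw}$ to be twice this supremum. For small $t$, Lemma 10 and Theorem 2 apply. ∎

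## References

[BG] V. Beffara and D. Gayet, *Percolation without FKG*, arXiv:1710.10644 (corrected version).

[BR] B. Bollobás and O. Riordan, *A short proof of the Harris–Kesten theorem*, Bull. London Math. Soc. 38 (2006).

[CGHP] N. Crawford, A. Glazman, M. Harel and R. Peled, *Macroscopic loops in the loop O(n) model via the XOR trick*, arXiv:2001.11977.

[Do] R. L. Dobrushin, *The description of a random field by means of conditional probabilities and conditions of its regularity*, Theory Probab. Appl. 13 (1968).

[DST] H. Duminil-Copin, V. Sidoravicius and V. Tassion, *Absence of infinite cluster for critical Bernoulli percolation on slabs*, Comm. Pure Appl. Math. 69 (2016).

[K] H. Kesten, *Percolation Theory for Mathematicians*, Birkhäuser, 1982.

[KK] F. R. Klausen and N. Kravitz, *Half-plane non-coexistence without FKG*, arXiv:2602.12261.

[KT] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, Duke Math. J. 172 (2023).

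[MRV] S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by L. Köhler-Schindler, *The phase transition for planar Gaussian percolation models without FKG*, arXiv:2010.11770.

[OSSS] R. O'Donnell, M. Saks, O. Schramm and R. Servedio, *Every decision tree has an influential variable*, Proc. 46th FOCS (2005).

[R] L. Russo, *A note on percolation*, Z. Wahrsch. Verw. Gebiete 43 (1978).

[SW] P. D. Seymour and D. J. A. Welsh, *Percolation probabilities on the square lattice*, Ann. Discrete Math. 3 (1978).

[T] V. Tassion, *Crossing probabilities for Voronoi percolation*, Ann. Probab. 44 (2016).

[W] W. Werner, *Lectures on two-dimensional critical percolation*, arXiv:0710.0856.
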